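\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\title{A residue formula and the universality\\ of the Weil--Petersson constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu and Xu obtained the Weil--Petersson constant by showing that a
normalized volume is asymptotically constant along a family of spectral
curves $y_t$, $0\leq t\leq1$. We study how far this phenomenon extends.
For every curve with one branch point whose inverse action is univalent
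in a disc, we write the cusp coefficients as a sum of residues, with an
exponentially small error that is uniform over all such curves. No
positivity, saddle point, or boundary regularity is assumed. For
positive, aperiodic, zero-free kernels, the Mirzakhani--Zograf law holds
if and only if the kernel coefficients have a positive Ces\`aro limit,
and its normalized constant is then universal. The variation theorem of
Liu and Xu extends to a maximal half-line $t>t_*$, beyond which we find a
different law. We also determine the exponential growth rate for every
entire curve, and show that $(2g)!$ growth characterizes convergent curves.
\end{abstract}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
Let $V^{\WP}_{g,n}$ be the Weil--Petersson volume of the moduli space of
hyperbolic surfaces of genus $g$ with $n$ cusps. Throughout, we write
$\chi=2g-2+n$. For fixed $n$,
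\begin{equation}\label{eq:mz}
 V^{\WP}_{g,n}=\frac{(4\pi^2)^{\chi-1/2}\,\Gamma(\chi-1/2)}{\sqrt2\,\pi^{3/2}}
 \bigl(1+O_n(g^{-1})\bigr).
\end{equation}
We ask which spectral curves obey a law of this form, and what replaces
it for the others.

Formula \eqref{eq:mz} was conjectured by Zograf \cite{Zog}, and proved up
to a constant factor by Mirzakhani and Zograf \cite{MZ}. The constant was
found by Wang et al.\ \cite{W} and by Liu and Xu \cite{LX}, using two
different deformations to Painlev\'e~I. The expansion in \cite{W} is
moreover uniform in $n$ and has an exponentially small error. Huang, Liu
and Xu \cite{HLX} treated super volumes. For $\psi$-class intersection
numbers, see \cite{Agg,EGGGL,GYZ}.

The deformations in \cite{LX,W} are compact one-parameter families of
positive recursion kernels with a dominant simple pole. For general
curves, Borot, Eynard and Giacchetto \cite{BEG} proved an upper bound
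$C^\chi\Gamma(\chi)$ with a non-optimal $C$. The physics literature
predicts that the large-genus behaviour is governed by an integral over
one eigenvalue, evaluated at a saddle point; see \cite{MSW},
\cite[Section 5.6]{SSS} and \cite{JT}. Our first theorem is a rigorous form
of that integral, which remains valid when there is no saddle point.

For complex numbers $s_2,s_3,\ldots$, put
\begin{equation}\label{eq:def}
 y(z)=z-\sum_{k\geq2}\frac{s_kz^{2k-1}}{(2k-1)!!},\qquad
 V_{g,n}=\Bigl\langle\tau_0^n\exp\Bigl(\sum_{k\geq2}s_k\tau_k\Bigr)\Bigr\rangle_g .
\end{equation}
The $V_{g,n}$ are the cusp coefficients of topological recursion on the
curve $(z^2/2,y)$, and $y=\sin(2\pi z)/(2\pi)$ gives $V^{\WP}_{g,n}$
\cite[Section 2]{LX}. Define the action $A$ and the \emph{inverse action}
$\phi$, an odd series, by
\[
 A(z)=\int_0^z2uy(u)\,\dd u,\qquad
 A(\phi(w))=\tfrac23w^3,\qquad \phi(w)=w+O(w^3).
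\]
For $\rho>0$ and $0<\sigma\leq1$, let $\cC(\rho,\sigma)$ be the set of
curves for which $\phi$ converges in $|w|<\rho$ and
\begin{equation}\label{eq:class}
 \frac{\phi(w)-\phi(v)}{w-v}\neq0\quad\text{whenever}\quad
 |v|,|w|<\rho,\quad |v|^3+|w|^3<(1+\sigma)\rho^3 .
\end{equation}
For $\sigma=1$ this says that $\phi$ is univalent; smaller $\sigma$ gives a
weaker condition. We always put $R=\frac23\rho^3$, and $\Res$ denotes the
coefficient of $z^{-1}$ in a Laurent series.

\begin{theorem}[Residue formula]\label{thm:residue}
Fix $n\geq1$, $0<\sigma\leq1$, and a sufficiently small $\eps>0$. As
$g\to\infty$, uniformly for all $\rho>0$ and $y\in\cC(\rho,\sigma)$,
\begin{equation}\label{eq:residue}
 V_{g,n}=\frac1{2\pi}\sum_{0\leq j<\eps\chi}\Gamma(\chi-j)
 \Res\frac{P_{n,j}(z)}{A(z)^{\chi-j}}
 +O\bigl(\rho^n\,\Gamma(\chi)R^{-\chi}e^{-\sigma\eps\chi/4}\bigr).
\end{equation}
Here the $P_{n,j}$ are the Laurent polynomials \eqref{eq:P}; in particular,
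$P_{n,0}=(2z)^{n-1}$.
\end{theorem}

Call a kernel $q(s)=\sum_{L\geq0}b_Ls^L$ with $b_0=1$ \emph{admissible} if
all $b_L\geq0$, the indices with $b_L>0$ have greatest common divisor one,
and $q$ converges and has no zero in $|s|<1$. Nothing is required on the
unit circle.

\begin{theorem}[Criterion for the universal constant]\label{thm:kernel}
Let $q$ be admissible, $y(z)=z/q(4z^2)$, and $R=\int_0^{1/2}2zy\,\dd z$.
Fix $n\geq1$.

\textup{(a)} The sequence $V_{g,n}R^{\chi-1/2}/\Gamma(\chi-1/2)$ has a limit
in $(0,\infty)$ if and only if $N^{-1}\sum_{L<N}b_L$ has a limit
$B\in(0,\infty)$. The first limit is then $\sqrt B/(2\pi^{3/2})$.

\textup{(b)} Suppose that $\sum_{L<N}b_L$ is regularly varying with index
$\gamma>0$. Put $\theta=1/(\gamma+1)$, and define $d_\chi>0$ by
$A(\frac12-d_\chi)=R(1-1/\chi)$. Then
\[
 V_{g,n}\sim\frac{\theta}{\pi\,\Gamma(1-\theta)}\,d_\chi\,\Gamma(\chi)R^{-\chi}.
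\]
\end{theorem}

The family of Liu and Xu, and their normalized volumes, are
\begin{gather*}
 y_t(z)=z(1-4z^2)H(4z^2)^{-t},\qquad H(s)=\prod_{j\geq2}(1-s/j^2)^{-1},\\
 \mathcal B_{g,n}(t)=\frac{V^{(t)}_{g,n}A_t^{\chi-1/2}\sqrt{\kappa_t}}{\Gamma(\chi-1/2)},
 \qquad A_t=\int_0^{1/2}2zy_t\,\dd z,\qquad\kappa_t=2^{1-t}.
\end{gather*}
Their main theorem \cite[Theorem 1.1]{LX} is the estimate
$\frac{\dd}{\dd t}\log\mathcal B_{g,n}=O_n(g^{-1})$ for $n\geq2$ and
$0\leq t\leq1$. For $t<0$, put
\[
 I_t=\int_0^\infty2r^2(1+4r^2)H(-4r^2)^{-t}\,\dd r .
\]
On $(-\infty,0)$ the function $I_t$ increases from $0$ to $\infty$, while
$A_t$ decreases. Let $t_*<0$ be the unique solution of $I_t=A_t$.
Numerically, $t_*$ is close to $-3$.

\begin{theorem}[The whole family]\label{thm:family}
Fix $n\geq1$. Locally uniformly for $t\in(t_*,\infty)$, there is an
asymptotic expansion
$\mathcal B_{g,n}(t)\sim\frac1{\sqrt2\,\pi^{3/2}}
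\bigl(1+\sum_{k\geq1}\mathfrak b_{n,k}(t)g^{-k}\bigr)$ with analytic
coefficients, which may be differentiated in $t$. In particular,
$\frac{\dd}{\dd t}\log\mathcal B_{g,n}(t)=O_n(g^{-1})$ there. This interval
is maximal: for every $t\leq t_*$,
\begin{equation}\label{eq:second-law}
 V^{(t)}_{g,n}\sim(-1)^{g+n-1}\,
 \frac{\Gamma(\chi)\,(\log g)^{n-1}}{2\pi\,(\pi|t|)^n\,I_t^{\chi}},
\end{equation}
so that $|\mathcal B_{g,n}(t)|\to\infty$.
\end{theorem}

\begin{theorem}[Entire and formal curves]\label{thm:general}
\textup{(a)} Let $y\neq z$ be entire, let $\rho$ be the radius of convergence
of $\phi$, and let $\Omega=\phi(\{|w|<\rho\})$. Then $\rho<\infty$ and
\[
 \max_{n=1,2,3}\ \limsup_{g\to\infty}|V_{g,n}/\Gamma(\chi)|^{1/\chi}=1/R .
\]
The bound $V_{g,n}=O(\Gamma(\chi-1/2)R^{-\chi})$ holds for $n=1,2,3$ if and
only if $\Omega$ is bounded and all zeros of $y$ on $\partial\Omega$ are simple.

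\textup{(b)} A formal series $y$ has a positive radius of convergence if and
only if, for some $C$, we have $|V_{g,n}|\leq C^g(2g)!$ for all $g\geq1$ and
$n=1,2,3$. Any three sequences with such a bound come from exactly one $y$.
\end{theorem}

The upper bound in (b) is known \cite{BEG}. We keep $n\geq1$ fixed
throughout, so our results do not include the uniformity in $n$ of \cite{W}.
We also leave open whether Theorem~\ref{thm:kernel} holds for kernels with
zeros in the unit disc.

Theorem~\ref{thm:residue} is proved in
Sections~\ref{sec:wave}--\ref{sec:estimates}, without a deformation and
without Painlev\'e~I. We start from the Witten--Kontsevich theorem
\cite{Kon} and from the wave function as described by Bertola, Dubrovin and
Yang \cite{BDY}. Evaluating the Airy series at the action gives a linear
equation for the wave function at shifted times. This is a formal version of
the Airy parametrix \cite{DKMVZ}. The growth of the Airy coefficients was
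used for $\psi$ classes in \cite{EGGGL}, and the dominance of one large
factor in products of divergent series goes back to Bender \cite{Ben}. We
sum the terms with one large factor exactly, and bound the others using
Faber polynomials. Section~\ref{sec:boundary} evaluates the residues by
the singularity analysis of Flajolet and Odlyzko \cite{FO} and by an area
estimate. The other three theorems are proved in
Sections~\ref{sec:kernel}--\ref{sec:general}.

\section{The wave function at shifted times}\label{sec:wave}
Let $\Pi f$ be the principal part of $f$ at $z=0$, and put
$\tilde f(z)=f(-z)$. Thus $\Res\tilde f=-\Res f$. A series in $\hbar$ is
\emph{regular} if $\Pi$ annihilates all its coefficients. With
$\tau(z)=\sum_{k\geq0}(2k-1)!!\,z^{-2k-1}\tau_k$, define
\[
 \Psi(z,x)=\exp\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}
 \Bigl\langle\bigl((x\tau_0+\tau(z))^n-(x\tau_0)^n\bigr)
 e^{\sum_{k\geq2}s_k\tau_k}\Bigr\rangle_g .
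\]
By the dimension constraint, $\Psi=1+\sum_{m\geq1}\hbar^m\Psi_m$ with
$\Psi_m\in z^{-1}\mathbb C[z^{-1},x]$. Moreover
\begin{equation}\label{eq:V-Psi}
 V_{g,n}=\partial_x^{n-1}\Res\Psi_\chi\big|_{x=0}.
\end{equation}
We set
\begin{equation}\label{eq:P}
 P_{n,j}=[\hbar^j]\,\partial_x^{n-1}\bigl(e^{2xz}\tilde\Psi^2\bigr)\big|_{x=0},
 \qquad
 Q_{n,j}=[\hbar^j]\,\partial_x^{n-1}\bigl(\Psi\tilde\Psi\bigr)\big|_{x=0}.
\end{equation}
These Laurent polynomials have degree at most $n-1$, and at most $n-2$ if
$j\geq1$.

The Faber--Zagier series are
\[
 \mathsf a(X)=\sum_{m\geq0}a_mX^m,\qquad
 \mathsf b(X)=\sum_{m\geq0}\frac{1+6m}{1-6m}\,a_mX^m,\qquad
 a_m=\frac{(6m)!}{432^m(2m)!(3m)!}.
\]
Let $\alpha_m$ and $\beta_m$ be the coefficients of $(\mathsf a+\mathsf b)/2$
and $(\mathsf a-\mathsf b)/2$. Then
\begin{equation}\label{eq:ab}
 \alpha_0=1,\qquad \beta_m=-6m\alpha_m,\qquad
 \beta_{m+1}=m\beta_m+\tfrac16\alpha_m\qquad(m\geq0).
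\end{equation}
For $m\geq1$ we get $|\alpha_m|+|\beta_m|\leq(m-1)!$, and Euler's product gives
\begin{equation}\label{eq:2pi}
 \frac{\beta_m}{(m-1)!}=\frac16\prod_{k=1}^{m-1}\Bigl(1-\frac1{36k^2}\Bigr)
 \longrightarrow\frac1{2\pi}.
\end{equation}
Define the operator
\[
 \cJ=\sum_{l\geq0}\hbar^l\cJ_l,\qquad
 \cJ_lf=A^{-l}\bigl((-1)^l\alpha_lf-\beta_le^{2xz}\tilde f\,\bigr).
\]
Note that $\cJ_0$ is the identity.

\begin{proposition}[Linear equation]\label{prop:linear}
The series $\cJ\Psi$ is regular.
\end{proposition}
\begin{proof}
Each coefficient is a polynomial in the $s_k$, so we may treat these as
formal variables and work in
$\mathbb C[z^{\pm1}]((\hbar))[[x,s_2,s_3,\ldots]]$.

Let $Z(\mathbf t)$ be the Witten--Kontsevich tau function, in which a
genus-$g$ correlator with $n$ insertions has weight $\hbar^{2g-2+n}$. Put
$[z^{-1}]_k=(2k-1)!!\,z^{-2k-1}$ and
\[
 \psi(z;\mathbf t)=\frac{Z(\mathbf t-[z^{-1}])}{Z(\mathbf t)}
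 \exp\sum_{k\geq0}\frac{t_kz^{2k+1}}{(2k+1)!!}.
\]
Write $A_\circ=\frac23z^3$. The bilinear identity and the initial data
\cite[Sections 1 and 6]{BDY} are
\begin{gather*}
 \Res z^{2p}\psi(-z;\mathbf t)\psi(z;\mathbf t')=0\qquad(p\geq0),\\
 f_1:=\psi(z;\mathbf 0)=\mathsf a(-\hbar/A_\circ),\qquad
 f_2:=\partial_{t_0}\psi(z;\mathbf 0)=z\,\mathsf b(-\hbar/A_\circ).
\end{gather*}
They are stated there for $\hbar=1$; the substitutions
$t_k\mapsto\hbar^{(2k+1)/3}t_k$ and $z\mapsto\hbar^{-1/3}z$ restore $\hbar$.
For $\mathbf t=(x,0,s_2/\hbar,s_3/\hbar,\ldots)$ we have
$\psi(-z;\mathbf t)=e^{-xz+(A-A_\circ)/2\hbar}\,\Psi$. Let
$\mathcal E=\mathbb C[\hbar^{\pm1},z^2][[s_2,s_3,\ldots]]$. The bilinear
identity and its $t_0'$-derivative at $\mathbf t'=\mathbf 0$ give
\begin{equation}\label{eq:orth}
 \Res\bigl(e^{-xz+(A-A_\circ)/2\hbar}\,\Psi f\bigr)=0
 \qquad(f\in\mathcal Ef_1+\mathcal Ef_2).
\end{equation}

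As functions of $\lambda=z^2$, the series
$U_i=z^{-1/2}e^{-A_\circ/2\hbar}f_i$ solve the Airy system
$-2\hbar U_1'=U_2$, $-2\hbar U_2'=\lambda U_1$. Let $w=\phi^{-1}(z)$, so that
$A=\frac23w^3$. The quotient $w/z$ lies in $\mathcal E$ and equals $1$ when
all $s_k$ vanish. Taylor's formula and the Airy system therefore show that
$U_i(w^2)\in\mathcal EU_1(z^2)+\mathcal EU_2(z^2)$. Since $(w/z)^{1/2}$ is a
unit of $\mathcal E$, it follows that
\[
 e^{(A_\circ-A)/2\hbar}\,\mathsf a(-\hbar/A)\quad\text{and}\quad
 e^{(A_\circ-A)/2\hbar}\,z\,\mathsf b(-\hbar/A)
\]
belong to $\mathcal Ef_1+\mathcal Ef_2$. Insert their products with $z^{2p}$
in \eqref{eq:orth}. We find that the odd part of
$e^{-xz}\Psi\,\mathsf a(-\hbar/A)$ and the even part of
$e^{-xz}\Psi\,\mathsf b(-\hbar/A)$, with respect to $z$, are regular. Their
sum is $e^{-xz}\cJ\Psi$.
\end{proof}

\section{Truncation and exact identities}\label{sec:exact}
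For $m>N\geq-1$, put
\[
 \mu_m=\sum_{l=N+1}^m(\beta_l\alpha_{m-l}-\alpha_l\beta_{m-l}),\qquad
 \nu_m=\sum_{l=N+1}^m(-1)^l(\alpha_l\alpha_{m-l}-\beta_l\beta_{m-l}).
\]

\begin{lemma}[Truncated Wronskians]\label{lem:wronskian}
If $N=-1$, then $\mu_m=0$ and $\nu_m=\delta_{m,0}$. If $N\geq2$, then
\[
 |\mu_m-\Gamma(m)/2\pi|\leq N!\,(m-N)!,\qquad|\nu_m|\leq N!\,(m-N)!.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ab},
$\beta_l\beta_{m+1-l}+\beta_{l+1}\beta_{m-l}
=m(\beta_l\beta_{m-l}-\alpha_l\alpha_{m-l})$. Hence the sum $\nu_m$
telescopes, and $\nu_m=(-1)^N\beta_{N+1}\beta_{m-N}/m$ for $m\geq1$. This
proves the assertions about $\nu_m$.

The summand of $\mu_m$ changes sign under $l\mapsto m-l$. Thus
$\mu_m=-\sum_{l=0}^{N}(\beta_l\alpha_{m-l}-\alpha_l\beta_{m-l})$, which is
zero for $N=-1$. For fixed $N\geq2$ the term $\alpha_0\beta_m$ dominates, so
$\mu_m/\Gamma(m)\to1/2\pi$ by \eqref{eq:2pi}. The last relation in
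\eqref{eq:ab} gives
\[
 \mu_{m+1}=\beta_{N+1}\alpha_{m-N}
 +\sum_{l=N+1}^m\bigl(l\beta_l\alpha_{m-l}-(m-l)\alpha_l\beta_{m-l}\bigr).
\]
This sum equals $m\mu_m$, because
$(m-l)\beta_l\alpha_{m-l}=l\alpha_l\beta_{m-l}$. Dividing by $m!$ and
summing, we obtain
\[
 \Bigl|\frac{\mu_m}{\Gamma(m)}-\frac1{2\pi}\Bigr|
 \leq\sum_{k\geq m}\frac{N!\,(k-N)!}{k!}=\frac{N!\,(m-N)!}{(N-1)\Gamma(m)}.
 \qedhere
\]
\end{proof}

Split $\cJ=\cJ^{\leq N}+\cJ^{>N}$ according to the power of $\hbar$. Define
$\Phi=\sum_m\hbar^m\Phi_m$ by
\begin{equation}\label{eq:Phi}
 \Phi_0=1,\qquad\Phi_m=-\sum_{l=1}^{\min(m,N)}\Pi\cJ_l\Phi_{m-l}.
\end{equation}
Then $\cJ^{\leq N}\Phi$ is regular. By Proposition~\ref{prop:linear}, the
$\Psi_m$ obey the same recursion without the cutoff, so
$\Phi=\Psi+O(\hbar^{N+1})$.

\begin{proposition}[Exact formula]\label{prop:exact}
For every formal curve and $\chi/2\leq N<\chi$,
\begin{equation}\label{eq:exact}
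 V_{g,n}=\partial_x^{n-1}\Res\Phi_\chi\big|_{x=0}
 +\sum_{j=0}^{\chi-N-1}\Res\frac{\mu_{\chi-j}P_{n,j}-\nu_{\chi-j}Q_{n,j}}{A^{\chi-j}}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\{f,h\}=\Res f\tilde h$. This pairing vanishes on two regular series.
We have
\[
 \{\cJ_lf,\cJ_kh\}=\Res A^{-l-k}
 \bigl((-1)^l\alpha_lf-\beta_le^{2xz}\tilde f\,\bigr)
 \bigl(\alpha_k\tilde h-(-1)^k\beta_ke^{-2xz}h\bigr).
\]
Expand the product, and replace $z$ by $-z$ in the two terms containing $h$.
Summation over $l>N$ and $k\geq0$ gives
\begin{equation}\label{eq:pairing}
 \{\cJ^{>N}f,\cJ h\}=\sum_{m>N}\hbar^m\Res A^{-m}
 \bigl(\nu_mf\tilde h-\mu_me^{2xz}\tilde f\tilde h\bigr).
\end{equation}
The case $N=-1$ reads $\{\cJ f,\cJ h\}=\{f,h\}$. Since $\Phi$ and $\Psi$ are
of the form $1+O(z^{-1})$,
\[
 \Res\Phi-\Res\Psi=\{\Phi,\Psi\}=\{\cJ\Phi,\cJ\Psi\}
 =\{\cJ^{>N}\Phi,\cJ\Psi\}=\{\cJ^{>N}\Psi,\cJ\Psi\}+O(\hbar^{2N+2}).
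\]
Now apply \eqref{eq:pairing}, take the coefficient of $\hbar^\chi$, and use
\eqref{eq:V-Psi}.
\end{proof}

\section{Uniform estimates}\label{sec:estimates}
Replacing $y(z)$ by $y(\rho z)/\rho$ maps $\cC(\rho,\sigma)$ to
$\cC(1,\sigma)$ and multiplies every term of \eqref{eq:residue} by
$\rho^{3\chi-n}$. We therefore take $\rho=1$, so that $R=2/3$. Constants may
depend on $n$ and $\sigma$, but not on $y$. Put $c=\frac18(\sigma/2)^{1/3}$,
and let $\|\sum f_kz^k\|=\sum|f_k|c^k$. For the Koebe theorems and Faber
polynomials we refer to \cite{Pom}.

\begin{lemma}[Compactness and coarse bounds]\label{lem:compact}
The functions $\phi$ arising from $\cC(1,\sigma)$ form a compact set under
locally uniform convergence, and satisfy $|\phi(w)|\geq2c|w|$. Moreover
$\|P_{n,j}\|+\|Q_{n,j}\|\leq C^{j+1}j!$, and
\begin{equation}\label{eq:P-bound}
 |P_{n,j}(z)|+|Q_{n,j}(z)|\leq C^{j+1}j!\,|z|^{n-1}\qquad(|z|\geq c).
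\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:class}, $\phi$ is univalent on $|v|<8c$. The image of this disc
contains $|z|<2c$, by Koebe's theorem, and is omitted by $\phi$ on
$8c\leq|w|<1$. Hence the zero-free holomorphic function $w/\phi(w)$ is
bounded by $1/(2c)$. It equals $1$ at the origin. Compactness follows from
the theorems of Montel and Hurwitz, the latter applied to $w/\phi$ and to
the quotient in \eqref{eq:class}.

The inverse $w(z)$ is univalent on $|z|<2c$, so $|w(z)|\geq|z|/4$ there.
Thus $\|1/A\|\leq C$. The norm is submultiplicative, and is not increased by
$\Pi$ or by $f\mapsto\tilde f$. For $|x|\leq1$, the operator $\Pi\cJ_l$
therefore has norm at most $C^ll!$. Iterating the recursion for $\Psi_m$
gives a sum over $2^{m-1}$ compositions of $m$, whence
$\|\Psi_m\|\leq(2C)^mm!$. The bound on the norms follows from \eqref{eq:P}
and Cauchy's estimate in $x$. It implies \eqref{eq:P-bound} because the
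degrees are at most $n-1$.
\end{proof}

\begin{proposition}[Terms without a large factor]\label{prop:small}
Fix $0<\eps<1$. If $N\leq(1-\eps)\chi$, then uniformly on $\cC(1,\sigma)$,
\[
 \partial_x^{n-1}\Res\Phi_\chi\big|_{x=0}
 =O\bigl(\Gamma(\chi)R^{-\chi}e^{-\sigma\eps\chi/4}\bigr).
\]
\end{proposition}
\begin{proof}
Write $z=\phi(w)$. Put $E_0=1$ and $E_k=\Pi w^{-k}$ for $k\geq1$, so that
$\tilde E_k=(-1)^kE_k$. Cauchy's formula for the principal part gives
$\sum_{k\geq1}E_k(z)v^{k-1}=\phi'(v)/(z-\phi(v))$. Hence
$\Res E_k=[v^{k-1}]\phi'(v)$, and
\[
 E_k=w^{-k}+\sum_{l\geq0}G_{k,l}w^l,\qquad
 \sum_{k\geq1,\,l\geq0}G_{k,l}v^{k-1}w^l
 =-\partial_v\log\frac{\phi(w)-\phi(v)}{w-v}.
\]
The last function is holomorphic in the region \eqref{eq:class}. Put
$\eta=\sigma\eps/15$. For $0<u<1$, apply Cauchy's estimate on the torus
\[
 |v|^3=e^{-3\eta}\bigl(\sigma+(1-\sigma)u\bigr),\qquad
 |w|^3=e^{-3\eta}\bigl(\sigma+(1-\sigma)(1-u)\bigr).
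\]
These tori lie in one compact subset of that region. Since
$\sigma+(1-\sigma)u\geq u^{1-\sigma}$, Lemma~\ref{lem:compact} gives
\begin{equation}\label{eq:grunsky}
 |G_{k,l}|\leq C_\eta e^{\eta(k+l)}\bigl(u^{-k/3}(1-u)^{-l/3}\bigr)^{1-\sigma}.
\end{equation}
Likewise, the coefficient of $w^d$ in $\phi'$, or in $(2\phi)^p$ with $p<n$,
is at most $C_\eta e^{\eta d}$ in modulus.

By \eqref{eq:Phi}, $\Phi_\chi$ is the sum of
$(-\Pi\cJ_{m_r})\cdots(-\Pi\cJ_{m_1})1$ over all compositions
$m_1+\cdots+m_r=\chi$ with $1\leq m_i\leq N$. Distribute the $n-1$
derivatives among the factors, in at most $\chi^{n-1}$ ways, and put $x=0$.
If the $i$th factor receives $p_i$ derivatives, it sends $E_k$ to
\[
 \Pi\bigl(w^{-3m_i}(2\phi)^{p_i}E_k\bigr)
\]
times a scalar of modulus at most $R^{-m_i}(m_i-1)!$. Choose a monomial
$w^{d_i}$ from $(2\phi)^{p_i}$, and choose from $E_k$ either $w^{-k}$ or a
term $G_{k,l_i}w^{l_i}$. Starting from $k_0=0$, the $i$th step then leads
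from $E_{k_{i-1}}$ to $E_{k_i}$, where
\[
 k_i=3m_i+k_{i-1}-d_i\qquad\text{or}\qquad k_i=3m_i-l_i-d_i ,
\]
respectively. The term vanishes unless $k_i\geq1$ for all $i\geq1$. With
$M_i=m_1+\cdots+m_i$, we then have $k_i\leq3M_i$, $l_i<3m_i$, and
\[
 k_r+\sum_id_i+{\sum_i}'(k_{i-1}+l_i)=3\chi,
\]
where the prime selects the steps of the second kind. So the factors
involving $e^\eta$ have product at most $e^{3\eta\chi}$. As $d_i=0$ when
$p_i=0$, the number of choices is at most $(3\chi)^{n-1}\prod_i4m_i$.

At a step of the second kind, use \eqref{eq:grunsky} with $u=M_{i-1}/M_i$.
The expression raised to the power $1-\sigma$ is then at most
$M_i^{M_i}/(M_{i-1}^{M_{i-1}}m_i^{m_i})$. These quotients are at least one,
and their product over all $i$ is $\chi^\chi/\prod_im_i^{m_i}$. Using
$(m-1)!\leq e(m/e)^m$ and $(\chi/e)^\chi\leq\chi!$, we conclude that
\[
 \bigl|\partial_x^{n-1}\Res\Phi_\chi|_{x=0}\bigr|
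 \leq C_\eta\chi^{2n}e^{3\eta\chi}\,\Gamma(\chi)R^{-\chi}
 \sum_{(m_i)}\prod_iC_\eta m_i(m_i/\chi)^{\sigma m_i}.
\]
Since $m_i/\chi\leq e^{-\eps}$, the sum over compositions is at most
\[
 e^{-\sigma\eps\chi/2}\sum_{r\geq1}S^r,\qquad
 S=\sum_{1\leq m\leq(1-\eps)\chi}C_\eta m(m/\chi)^{\sigma m/2}.
\]
Each term of $S$ tends to zero and is dominated by
$C_\eta me^{-\sigma\eps m/2}$. Thus $S\to0$. As $3\eta=\sigma\eps/5$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
Apply \eqref{eq:exact} with $N=\chi-J$, where $J=\lceil\eps\chi\rceil$.
Proposition~\ref{prop:small} bounds the first term. For a Laurent
polynomial $P$,
\begin{equation}\label{eq:lagrange}
 \Res PA^{-m}=R^{-m}[w^{3m-1}]P(\phi(w))\phi'(w).
\end{equation}
Estimate this coefficient on $|w|=e^{-\eta}$ by Lemma~\ref{lem:compact}. By
Lemma~\ref{lem:wronskian}, replacing $\mu_m$ by $\Gamma(m)/2\pi$ and $\nu_m$
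by zero changes \eqref{eq:exact} by at most
\[
 C_\eta e^{3\eta\chi}R^{-\chi}\sum_{j<J}N!\,(J-j)!\,C^jj!
 \leq C_\eta e^{3\eta\chi}R^{-\chi}\,J\,\chi!\,(CJ/\chi)^J .
\]
The constant $C\geq1$ does not depend on $\eps$. If $2C\eps\leq e^{-1}$, the
last factor is at most $e^{-\eps\chi}$ for large $\chi$. This proves
\eqref{eq:residue}.
\end{proof}

We shall often sum the tail of \eqref{eq:residue} as follows. Given $C$, if
$\eps$ is small then consecutive terms $C^jj!\,\Gamma(\chi-j)$ have ratio at
most $1/2$. Hence
\begin{equation}\label{eq:tail}
 C^jj!\,\Gamma(\chi-j)\leq2^{K-j}C^KK!\,\Gamma(\chi-K)\qquad(0\leq K\leq j<\eps\chi).
\end{equation}

\section{Boundary singularities}\label{sec:boundary}
Near a point $w_0$ of the circle $|w|=\rho$ we use the coordinate
$T=1-(w/w_0)^3$.

\begin{lemma}[Boundary points]\label{lem:boundary}
Let $y$ be holomorphic in a simply connected domain $D\subset\mathbb C$, and
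let $\phi$ map $|w|<\rho$ holomorphically into $D$. Then $\phi$ is univalent.
Suppose that $\phi$ has a cluster point $a\in D$ along the radius ending at
$w_0$, and that $y$ vanishes to order $\nu\geq0$ at $a$. Then near $w_0$,
$\phi$ is a convergent series in $T^{1/(\nu+1)}$,
\[
 \phi=a+hT^{1/(\nu+1)}+\cdots,\qquad h\neq0 .
\]
Distinct points $w_0$ give distinct points $a$.
\end{lemma}
\begin{proof}
If $\phi(v)=\phi(w)$ with $v\neq w$, then $v=\omega w\neq0$ for a nontrivial
cube root of unity $\omega$. Since $A'(\phi(w))\phi'(w)=2w^2$, the function
$A$ is injective near $\phi(w)$. So $\phi(\omega u)=\phi(u)$ near $w$, and
hence everywhere. This contradicts $\phi'(0)=1$.

We have $A(a)=\frac23w_0^3$, so $a\neq0$. For a small disc $\Delta$ about
$A(a)$, the component of $A^{-1}(\Delta)$ containing $a$ covers $\Delta$ with
degree $\nu+1$, and is branched only at $a$. By connectedness, $\phi$ maps
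all points of the disc near $w_0$ into this component. This gives the
expansion.

If two radii led to the same $a$, their images would form a Jordan curve in
$D$. On it $|A|<R$ except at $a$, so $|A|<R$ inside it as well. One of the two
sectors between the radii is mapped to the inside. The image of every radius
of that sector must then tend to $a$. This is impossible, since $w^3$ is not
constant on an arc.
\end{proof}

We call $w_0$ \emph{ordinary} if it has a radial cluster point $a\in D$ with
$y(a)\neq0$. Then $\phi$ continues holomorphically across $w_0$, with values
in $D$. If $\rho$ is finite and is the largest radius for which $\phi$ maps
holomorphically into $D$, some boundary point is therefore not ordinary.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\phi$ be univalent in $|w|<\rho$ and holomorphic across the circle
except at finitely many points $w_i$. Suppose that near $w_i$, the function
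$z=\phi$ continues to a sector $|\arg T|<\pi/2+\delta$ with $\delta>0$. Suppose
that, as $T\to0$ in this sector, $z$ has a finite or infinite limit, and
\[
 f_i(T):=-(2z)^{n-1}\frac{\dd z}{\dd T}\quad\text{satisfies}\quad
 \frac{Tf_i'(T)}{f_i(T)}\longrightarrow\theta_i-1<0 .
\]
Then, with $\zeta_i=\frac23w_i^3$,
\[
 V_{g,n}=\frac{\Gamma(\chi)}{2\pi}\sum_i
 \frac{f_i(1/\chi)}{\chi\,\Gamma(1-\theta_i)}\,\zeta_i^{-\chi}\,(1+o(1)).
\]
The points $w_i$ and $-w_i$ contribute equally.
\end{lemma}
\begin{proof}
Take $\rho=1$. We compute the residues in \eqref{eq:residue} on the
following contour. Near $w_i$ it follows an arc $|T|=1/\chi$ and two segments
$\arg T=\pm(\pi+\delta)/2$ ending at a small fixed distance. These pieces are
joined by fixed arcs just outside the closed disc. We may assume that
$|z|\geq c$ and $|A|\leq1$ on the contour.

Put $T=u/\chi$. The hypothesis gives
$f_i(u/\chi)/f_i(1/\chi)\to u^{\theta_i-1}$, with a polynomial bound in $|u|$.
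Also $(1-u/\chi)^{-\chi}\to e^u$, with a bound that decays exponentially on
the segments. By dominated convergence and Hankel's formula, the piece near
$w_i$ contributes
\[
 \zeta_i^{-\chi}\,\frac{f_i(1/\chi)}\chi\Bigl(\frac1{\Gamma(1-\theta_i)}+o(1)\Bigr)
\]
to $\Res(2z)^{n-1}A^{-\chi}$. The integral of the absolute value has the same
order. By \eqref{eq:P-bound} and \eqref{eq:tail}, the terms with $j\geq1$ are
smaller by a factor $O(1/\chi)$. The outer arcs and the error in
\eqref{eq:residue} are exponentially smaller, since
$|f_i(1/\chi)|\geq\chi^{-C}$. Finally, replacing $w_i$ by $-w_i$ multiplies
the contribution by $(-1)^{n+\chi}=1$.
\end{proof}

To verify the hypotheses we use the following elementary fact.
\begin{quote}
$(*)$ Let $F$ be holomorphic in a left half-strip
$|\operatorname{Im}u|<\psi$ and real on the real axis, with $F'\to k>0$
uniformly as $\operatorname{Re}u\to-\infty$. Then $F$ has an inverse on a left
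half-strip of any half-width less than $k\psi$. There $(F^{-1})'\to1/k$ and
$(F^{-1})''\to0$.
\end{quote}
Indeed, far to the left $\operatorname{Re}F'>0$, so $F$ is injective, and
$\operatorname{Im}F=k\operatorname{Im}u+o(1)$. The last limit follows from
Cauchy's estimate.

The next estimate needs no information about the boundary. Put
\[
 \lambda_k(m)=R^m\Res z^{k-1}A^{-m},\qquad
 e_{g,n}=\frac{2\pi R^\chi V_{g,n}}{\Gamma(\chi)}-2^{n-1}\lambda_n(\chi).
\]
By parity, $\lambda_k(m)=0$ unless $m\equiv k\pmod2$. For $k\geq1$,
formula \eqref{eq:lagrange} gives
\begin{equation}\label{eq:power-sums}
 p_k(\zeta):=\sum_{\frac23w^3=\zeta}\phi(w)^k
 =k\sum_{m\geq1}\frac{\lambda_k(m)}m\Bigl(\frac\zeta R\Bigr)^m .
\end{equation}

\begin{lemma}[Area estimate]\label{lem:area}
Let $\phi$ be univalent in $|w|<\rho$. If $\phi$ is bounded, then
$e_{g,n}=o(\chi^{-1/2})$. If instead the sequences
$\lambda_1,\ldots,\lambda_{n-1}$ are bounded, then $e_{g,n}=O(\chi^{-1/3})$.
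\end{lemma}
\begin{proof}
Take $\rho=1$. For a Laurent polynomial $P$, write
$P(\phi)\phi'=\sum f_kw^k$. Let $\Omega_r$ be the image of $1/2<|w|<r$; it
lies in $|z|\geq c$. Parseval's identity and univalence give
\begin{equation}\label{eq:area}
 \pi\sum_{k\geq0}\frac{r^{2k+2}-4^{-k-1}}{k+1}\,|f_k|^2\leq\iint_{\Omega_r}|P|^2 .
\end{equation}
If $\phi$ is bounded, take $r=1$. By \eqref{eq:lagrange} and
\eqref{eq:P-bound}, $R^m\Res P_{n,j}A^{-m}$ is $O(C^jj!\sqrt m)$ uniformly in
$j$. For $j=1$ it is $o(\sqrt m)$, since the terms of a convergent series
tend to zero. Use \eqref{eq:residue}, and \eqref{eq:tail} with $K=2$.

In the second case, take $r=1-1/m$ and $P=\Pi P_{n,j}$. Then
$|P|\leq C^{j+1}j!/|z|$, and $|z|\leq m^2$ on $\Omega_r$ by Koebe's growth
theorem. So \eqref{eq:area} gives $R^m\Res PA^{-m}=O(C^jj!\sqrt{m\log m})$.
For $j\geq1$ the polynomial part of $P_{n,j}$ has degree at most $n-2$, and
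contributes $O(C^jj!)$ by hypothesis. Use \eqref{eq:tail} with $K=1$.
\end{proof}

\section{Positive kernels and the universal constant}\label{sec:kernel}
Let $q$, $y$ and $R=\frac23\rho^3$ be as in Theorem~\ref{thm:kernel}, and let
$D$ be the disc $|z|<1/2$. Then $A'(z)=2z^2/q(4z^2)$ is holomorphic in $D$ and
vanishes only at the origin.

\begin{lemma}[Radial comparison]\label{lem:radial}
The function $\phi$ maps $|w|<\rho$ univalently into $D$, and all boundary
points other than $\pm\rho$ are ordinary.
\end{lemma}
\begin{proof}
Parametrize a radius by $s=\frac23|w|^3$. As long as $z=\phi(w)$ stays in $D$,
\[
 \frac{\dd}{\dd s}A(|z|)\leq\frac{A'(|z|)}{|A'(z)|}
 =\frac{|q(4z^2)|}{q(4|z|^2)}\leq1 .
\]
Thus $A(|z|)\leq s$. If the largest radius for which $\phi$ maps into $D$ were
less than $\rho$, all its boundary points would be ordinary, which is
impossible. Univalence follows from Lemma~\ref{lem:boundary}. If a point of
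$|w|=\rho$ is not ordinary, then $A(|z|)\to R$ along its radius, so equality
holds all along. Then $z^{2L}>0$ whenever $b_L>0$. Hence $z$ is real, and so
is the radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We use Karamata's theorem \cite[Corollary 1.7.3]{BGT}. For $b_L\geq0$, the
sum $\sum_{L<N}b_L$ is regularly varying with index $\gamma$ if and only if
$q(1-1/N)$ is, and then $q(1-1/N)\sim\Gamma(\gamma+1)\sum_{L<N}b_L$.

Assume the hypothesis of (b). As $u\downarrow0$, the functions
$q(1-u\xi)/q(1-u)$ are locally bounded in $\operatorname{Re}\xi>0$, because
$|q(s)|\leq q(|s|)$. They tend to $\xi^{-\gamma}$ for real $\xi$, hence locally
uniformly by Vitali's theorem. Put $T(d)=1-A(\frac12-d)/R$. It follows that
$T'(d\xi)/T'(d)\to\xi^\gamma$ locally uniformly as $d\downarrow0$. On the real
axis, regular variation gives $T(d)\sim dT'(d)/(\gamma+1)$. Integrating from
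$1$ to $\xi$, we obtain $T(d\xi)/T(d)\to\xi^{\gamma+1}$ locally uniformly.

Thus $\log T$, as a function of $\log d$, satisfies $(*)$ with $k=\gamma+1$
and any $\psi<\pi/2$. We may choose $k\psi>\pi/2$. The inverse function
agrees with $\phi$ on the real axis, and so continues $\phi$ to a sector at
$w=\rho$. There
\[
 f(T)=(1-2d)^{n-1}\,\frac dT\,\frac{\dd\log d}{\dd\log T},\qquad
 \frac{Tf'}f\to\theta-1,\qquad\frac{f(1/\chi)}\chi\sim\theta d_\chi .
\]
Lemmas~\ref{lem:radial} and \ref{lem:transfer} now give (b).

If the Ces\`aro limit $B$ exists, then $\gamma=1$ and
$A'(\frac12-d)\sim2d/B$. So $d_\chi\sim\sqrt{BR/\chi}$, and (b) gives the limit
stated in (a).

Conversely, suppose that the first limit in (a) exists. Below, the $C_i$ are
positive constants. Since $\phi$ is bounded, Lemma~\ref{lem:area} gives
$\lambda_n(m)\sim C_1m^{-1/2}$ for $m\equiv n\pmod2$. By
\eqref{eq:power-sums}, $p_n'(\zeta)\sim C_2(R-\zeta)^{-1/2}$ as
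$\zeta\uparrow R$. The two nonreal terms of $p_n$ are holomorphic at $R$, by
Lemma~\ref{lem:radial}. The real term $z^n$ has derivative $nz^{n-1}/A'(z)$.
Therefore $A'(z)\sim C_3\sqrt{R-A(z)}$ as $z\uparrow\frac12$. Integration gives
$\sqrt{R-A(z)}\sim\frac12C_3(\frac12-z)$, and hence
$A'(z)\sim C_4(\frac12-z)$. So $(1-s)q(s)$ has a limit in $(0,\infty)$ as
$s\uparrow1$. Karamata's theorem gives the Ces\`aro limit.
\end{proof}

The sine curve has $q(s)=\prod_{j\geq1}(1-s/j^2)^{-1}$, $B=2$ and
$R=1/(4\pi^2)$. Part (a) recovers the constant in \eqref{eq:mz}.

\section{Variation along the whole family}\label{sec:family}
Let $D=\mathbb C\setminus\{z\in\mathbb R:|z|\geq1\}$. The function
\begin{equation}\label{eq:H}
 H(4z^2)=\frac{2\pi z(1-4z^2)}{\sin2\pi z}
\end{equation}
is holomorphic and zero-free in $D$. So $y_t$ is holomorphic in $D$ for every
complex $t$, with simple zeros at $0,\pm\frac12$ and no others. Put
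$I_t=\infty$ for $t\geq0$.

\begin{lemma}[Dominant singularities]\label{lem:dominant}
For real $t$, let $\rho$ be the largest radius for which $\phi$ maps
holomorphically into $D$. Then $R=\min(A_t,I_t)$. The boundary points that
are not ordinary are $\pm\rho$ if $R=A_t$, together with $\pm i\rho$ if
$R=I_t$.
\end{lemma}
\begin{proof}
For $t\geq0$ the kernel $H(s)^t/(1-s)$ is admissible, because its logarithm
has positive coefficients. Lemma~\ref{lem:radial} applies.

Let $p=-t>0$. On the real axis $\phi$ tends to the zero $\frac12$ of $y_t$ as
$\frac23w^3\uparrow A_t$. On the imaginary axis it tends to infinity as
$\frac23|w|^3\uparrow I_t$. Hence $R\leq\min(A_t,I_t)$.

The image of a radius has length $R$ in the metric $|A'(z)||\dd z|$, and
$R\leq A_t\leq2^p/30$ because $H\leq2$ on $[0,1]$. Within distance $1/4$ of
the two slits, we have $|z|\geq3/4$, $|1-4z^2|\geq5/4$ and
$|\sin2\pi z|\leq\cosh(\pi/2)<2.51$. By \eqref{eq:H}, $|H|>2$ and $|A'|>2^p$
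there. Thus the image of a radius stays at distance at least $1/4-1/30$ from
the slits.

Suppose that the image of the radius ending at $w_0$ has no cluster point in
$D$. It then tends to infinity, and $w_0$ is not real. By symmetry assume
$\operatorname{Im}w_0>0$. The image lies in the upper half-plane, since
$\phi$ is univalent with real coefficients. Having finite length, it contains
points $z_k\to\infty$ with $A'(z_k)\to0$. By \eqref{eq:H}, this forces
$\operatorname{Im}z_k\to\infty$. For $\operatorname{Im}z\geq1$ we have
$|A'(z)|\asymp|z|^{4+3p}e^{-2\pi p\operatorname{Im}z}$. Integration along
vertical rays gives $A(z)=-iI_t+O(|A'(z)|)$. Hence $\frac23w_0^3=-iI_t$, so
$w_0=i\rho$ and $R=I_t$.

Any other point that is not ordinary is mapped to $\pm\frac12$. This requires
$R=A_t$, and the point is then $\pm\rho$ by the last assertion of
Lemma~\ref{lem:boundary}. Since some point is not ordinary, the lemma follows.
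\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Fix $t_0>t_*$, so that $R=A_{t_0}<I_{t_0}$. Push the curve $\phi(|w|=\rho)$
slightly outwards, except at $\pm\frac12$. Near $\frac12$ we have
$A(z)=A_t-\frac12\kappa_t(z-\frac12)^2+\cdots$, so we may let the curve cross
$\pm\frac12$ vertically. We obtain a closed path $\mathcal K$, homotopic in
$D\setminus A^{-1}(0)$ to a small circle about $0$, on which $|z|\geq c\rho$,
$|A|\leq2R$, and
\[
 |A(z)|\geq|A_t|\exp\bigl(c_1\operatorname{dist}(z,\{\pm\tfrac12\})^2\bigr)
\]
for some $c_1>0$. The critical points $\pm\frac12$ do not move with $t$.
Hence we may assume these properties for all $t$ in a complex neighbourhood
of $t_0$. Laplace's method gives complete expansions of
$A_t^m\sqrt m\,\Res P_{n,j}A^{-m}$ in powers of $1/m$, uniformly in this
neighbourhood and with holomorphic coefficients. The first is
\[
 \Res(2z)^{n-1}A^{-\chi}
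 =\frac1\pi\sqrt{\frac{2\pi A_t}{\kappa_t\chi}}\;A_t^{-\chi}\bigl(1+O(\chi^{-1})\bigr).
\]

For any $\rho'<\rho$, Rouch\'e's theorem applied to $w(z)=(3A/2)^{1/3}$ shows
that $y_t\in\cC(\rho',1)$ when $t$ is close to $t_0$. First take
$\rho'=\rho/2$. By \eqref{eq:P-bound} and \eqref{eq:tail}, we can fix $\eps$ so
that the terms with $j\geq K$ in \eqref{eq:residue} have sum
$O(\Gamma(\chi-K)|A_t|^{-\chi})$ for every $K$. Now apply
Theorem~\ref{thm:residue} with $(\rho/\rho')^3<e^{\eps/8}$. In a smaller
neighbourhood, its error is exponentially small relative to
$\Gamma(\chi)|A_t|^{-\chi}$. This gives the expansion of $\mathcal B_{g,n}$
uniformly in a complex neighbourhood of $t_0$. Cauchy's estimate allows us
to differentiate it.

Now let $t\leq t_*$ and $p=-t$. Near $w=i\rho$, put $z=i\xi$. Then
\[
 T=\frac1{I_t}\int_\xi^\infty2r^2(1+4r^2)H(-4r^2)^p\,\dd r .
\]
By \eqref{eq:H}, the integrand is asymptotic to a multiple of
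$r^{4+3p}e^{-2\pi pr}$ in every right half-strip. So $\log T$, as a function
of $-\xi$, satisfies $(*)$ with $k=2\pi p$ and any $\psi$. The hypothesis of
Lemma~\ref{lem:transfer} holds at $i\rho$ with
\[
 \theta=0,\qquad\zeta=-iI_t,\qquad
 \frac{f(1/\chi)}\chi\sim\frac{i^n}{2\pi p}\Bigl(\frac{\log\chi}{\pi p}\Bigr)^{n-1}.
\]
If $t=t_*$, the points $\pm\rho$ also occur. They have $\theta=1/2$ and
$f(1/\chi)/\chi=O(\chi^{-1/2})$, so they are negligible. Since
$i^{n+\chi}=(-1)^{g+n-1}$, we obtain \eqref{eq:second-law}.
\end{proof}

\section{Entire and formal curves}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(a)}]
Lemma~\ref{lem:boundary} with $D=\mathbb C$ shows that $\phi$ is univalent. An
injective entire function is linear, so $\rho<\infty$. For every $n$, the
upper limit is at most $1/R$. This follows from \eqref{eq:residue} and
\eqref{eq:tail}, on estimating the residues on circles of radius close to
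$\rho$.

Suppose that $R^\chi V_{g,n}/\Gamma(\chi)=O(\chi^{-1/3})$ for $n=1,2,3$.
Lemma~\ref{lem:area} gives $\lambda_n(m)=O(m^{-1/3})$ successively for
$n=1,2,3$. By \eqref{eq:power-sums}, $p_1,p_2,p_3$ are bounded. Three numbers
whose first three power sums are bounded are themselves bounded, so $\Omega$
is bounded. This proves both assertions when $\Omega$ is unbounded.

If $\Omega$ is bounded, Lemma~\ref{lem:boundary} applies at every boundary
point. The singular points correspond bijectively to the zeros of $y$ on
$\partial\Omega$, of which there are finitely many and at least one. Let the
$a_i$ be those of the largest order $\nu$, and put $\theta=1/(\nu+1)$.
Lemma~\ref{lem:transfer} gives
\[
 \frac{R^\chi V_{g,n}}{\Gamma(\chi)}=\chi^{-\theta}\bigl(S_n(\chi)+o(1)\bigr),
 \qquad S_n(m)=\sum_ih_i\,a_i^{n-1}2^{n-1}\Bigl(\frac R{A(a_i)}\Bigr)^m,
\]
with nonzero constants $h_i$ independent of $n$. At most three of the $a_i$
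share a value of $A$. By the Vandermonde determinant, $S_n$ is a nonzero
exponential sum for some $n\leq3$. Its frequencies are unimodular, so it does
not tend to zero. By symmetry it vanishes for $m\not\equiv n\pmod2$. Hence
$\limsup_g|S_n(\chi)|>0$. Both assertions follow, since $\theta\geq1/2$ only
when $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(b)}]
Write $\phi=w+\sum_{k\geq1}\phi_kw^{2k+1}$. The formula $k=3g-3+n$ identifies
the integers $k\geq1$ with the pairs $g\geq1$, $n\in\{1,2,3\}$. Then $V_{g,n}$
is a homogeneous polynomial of weight $k$, where $\phi_j$ has weight $j$. To
first order $s_{k+1}=(2k+3)!!\,\phi_k$. The string equation gives
$\langle\tau_0^n\tau_{k+1}\rangle_g=\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$.
Thus
\[
 F_k:=V_{g,n}/D_k=\phi_k+(\text{nonlinear terms in }\phi_1,\ldots,\phi_{k-1}),
 \qquad D_k=\frac{(2k+3)!!}{24^gg!}.
\]
So $F=(F_k)$ is a bijection on formal sequences. Stirling's formula gives
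$D_k\asymp\chi!\,(3/2)^\chi$.

Let $\mathcal X$ be the Banach space of sequences with norm
$\sum(2k+1)|\phi_k|$. On its ball of radius $1/2$, we have
$\operatorname{Re}\phi'>0$ in the unit disc, so $y\in\cC(1,1)$. The Laurent
coefficients of each of $\phi$, $\phi'$ and $1/\phi$ have absolute sum at most
$2$. By Lemma~\ref{lem:compact}, those of $P_{n,j}(\phi)\phi'$ have absolute
sum at most $C^{j+1}j!$. Divide \eqref{eq:residue} by $\Gamma(\chi)(3/2)^\chi$
and sum over $g$, using \eqref{eq:lagrange} and \eqref{eq:tail} with $K=0$. We
find that $\sum(2k+1)|F_k|$ is bounded on the ball.

Thus $F$ is a bounded map from the ball to $\mathcal X$ with polynomial
coordinates, and hence holomorphic. It fixes the origin, and its derivative
there is the identity. By the inverse function theorem, its image contains a
neighbourhood of zero. The rescaling $\phi_k\mapsto r^{2k}\phi_k$ multiplies
$F_k$ by $r^{2k}$, and moves any exponentially bounded sequence into a given
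neighbourhood of zero. Therefore $F$ maps the set of exponentially bounded
sequences onto itself. As $y$ converges if and only if $\phi$ does, this is
the assertion.
\end{proof}

\appendix
\section{Examples and finite calculations}
Proposition~\ref{prop:linear} gives
\[
 \Psi_1=\frac5{24z^3}+\frac x{2z^2}+\frac{s_2+12x^2}{24z},\qquad
 P_{1,1}=-\frac5{12z^3}-\frac{s_2}{12z}.
\]
One further step gives $V_{1,2}=s_2^2/12+s_3/24$, the known value. For the
sine curve $s_2=2\pi^2$. With $n=1$, the terms $j=0$ and $j=1$ of
\eqref{eq:residue} contribute $-\frac1{16}-\frac5{12\pi^2}$ and
$-\frac1{24}-\frac5{12\pi^2}$ to the coefficient of $g^{-1}$ in \eqref{eq:mz}.
Their sum $-\frac5{48}-\frac5{6\pi^2}$ is the Mirzakhani--Zograf coefficient
in the normalization of \cite[Appendix A]{LX}.

Theorem~\ref{thm:kernel}(a) applies to $q=(1+s/2)/(1-s^2)$, whose
coefficients do not converge. It also applies to
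$q=(1-s)^{-1}\exp\sum_{k\geq1}k^{-2}s^{2^k}$, which has a natural boundary.
For $y=z(1-4z^2)^\gamma$ with $\gamma>0$, part (b) gives
$V_{g,n}\asymp\Gamma(\chi-\theta)R^{-\chi}$. So every exponent
$\theta\in(0,1)$ occurs.

Theorem~\ref{thm:general}(a) does not extend to all convergent curves. For
$y=z/(1+z^2)$, the recursion \cite[(2.4)]{LX} gives $V_{g,1}=0$ and
$V_{g,n+1}=nV_{g,n}$ when $g\geq2$, so all these coefficients vanish. Yet
$\phi$ has a finite radius of convergence. Indeed, it solves
$\phi^2\phi'=w^2(1+\phi^2)$ and therefore omits $\pm i$, so it is not entire by
Picard's theorem.

\end{document}
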